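\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lc}{\preccurlyeq}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{Vaughan's approximation: The first moment for all moduli and all residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sum the difference between $\psi(x;q,a)$ and Vaughan's approximation over an arbitrary interval of moduli, with a power-saving error term which is uniform for $0<|a|\le x$. Fiorilli's theorem that this difference has mean $o(1)$ over $q\asymp x/M$ is extended from $M\le(\log x)^A$ to $M\le x^{1/8-\epsilon}$. In mean square over $a$, we show that the threshold is exactly $M=x^{1-\Theta}$, where $\Theta$ is the supremum of the real parts of the zeros of Dirichlet $L$-functions.
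\end{abstract}
\maketitle

\section{Introduction}

If the error term for primes in progressions is summed over the modulus without absolute values, one can go well past the Bombieri--Vinogradov range. This was shown by Fouvry \cite{Fo} and by Bombieri, Friedlander and Iwaniec \cite{BFI}, and developed by Friedlander and Granville \cite{FG}. Fiorilli found that this first moment is biased for certain residues \cite{Fi1}, and that the bias disappears when $x/\phi(q)$ is replaced with an approximation due to Vaughan \cite{V}. With $c_r$ the Ramanujan sum, let
\[
F_R(n):=\sum_{r\le R}\frac{\mu(r)}{\phi(r)}c_r(n).
\]
Let $\psi^*(x;q,a)$ and $\rho_R^*(x;q,a)$ be the sums of $\Lambda(n)$ and of $F_R(n)$ over $\max(a,0)<n\le x$, $n\equiv a\bmod q$, and put
\[
\cM(a):=\frac1{x/2M}\sum_{\frac x{2M}<q\le\frac xM}\big(\psi^*(x;q,a)-\rho_R^*(x;q,a)\big).
\]

\begin{theorem}[{\cite[Theorem 1.5]{Fi2}}]\label{thm Fi}
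Fix $A,B\ge1$. If $0<|a|\le x/(\log x)^{A+B+1}$, $1\le M\le(\log x)^A$ and $2M\le R\le x^{1/2}$, then $\cM(a)\ll(\log x)^{-B}$. If $2|a|M\le R$, the sum may be restricted to $(q,a)=1$.
\end{theorem}

For fixed $a$ and the same $M$, the sum over $q\le x/M$ is evaluated in \cite[Theorem 1.7]{Fi2} when $R\ge M$. Later work on the first moment of primes has used the classical approximation. Drappeau \cite{Dr} obtained a power saving under the Generalized Riemann Hypothesis (GRH). Drappeau and Fiorilli \cite{DF} reached $M\le e^{c\sqrt{\log x}}$ for fixed $a$, with a correction for an exceptional zero. Assing, Blomer and Li \cite{ABL} allowed $|a|$ to be as large as $x$, with an error $O(x/(\log x)^A)$, or $O(x^{1-\delta})$ for an unspecified $\delta$ under GRH.

Let $\Theta$ be the supremum of the real parts of the zeros of all Dirichlet $L$-functions. Our numerical exponents rest on the following recent result.

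\begin{theorem}[{OpenAI \cite[Theorem 1.1]{OAI}}]\label{thm QRH}
We have $\Theta\le 7/8$.
\end{theorem}

We first extend Theorem \ref{thm Fi} to powers of $x$. Write $a_0:=\prod_{p\mid a}p$.

\begin{theorem}\label{thm dyadic}
Uniformly for $0<|a|\le x$, $1\le M\le x^{1/5}$ and $2M(1-a/x)\le R\le x^{1/2}$,
\[
\cM(a)\ll_\epsilon Mx^{\max(\Theta,4/5)-1+\epsilon}\le Mx^{-1/8+\epsilon}.
\]
If $2a_0M(1-a/x)\le R$, the sum may be restricted to $(q,a)=1$. In both conditions the factor $1-a/x$ may be omitted, at the cost of a further term $O(M|a|/x)$.
\end{theorem}

The dependence on $\Theta$ cannot be avoided. The next result, which does not use Theorem \ref{thm QRH}, gives the true size of $\cM(a)$ in mean square.

\begin{theorem}\label{thm threshold}
Fix $0<\eta<\eta'<1/2$, and let $M=x^\eta$ and $R=x^{\eta'}$. Then
\[
\limsup_{x\to\infty}\frac1{\log x}\log\Big(\frac1{2x}\sum_{0<|a|\le x}|\cM(a)|^2\Big)^{1/2}=\eta+\Theta-1 .
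\]
\end{theorem}

Thus $\cM(a)$ tends to zero in mean square if $\eta<1-\Theta$, and is unbounded if $\eta>1-\Theta$. It tends to zero for every $\eta<1/2$ if and only if GRH holds.

Our main result has no restriction on the moduli and no lower bound on $R$. Set
\[
g(r):=\frac{\mu(r)c_r(a)}{\phi(r)},\qquad t_R(q):=\sum_{r\mid q,\ r>R}g(r).
\]
Let $I=(Q_1,Q_2]\subset(0,\infty)$ and $I':=I\cap(\sqrt x,\infty)$. For a positive divisor $d$ of $a$, define
\begin{align*}
\cD_d(I)&:=\sum_{q\in I,\ d\mid q}\big(\psi^*(x;q,a)-\rho_R^*(x;q,a)\big),\\
\cT_d(I)&:=\sum_{\max(a,0)<n\le x}\bigg(\sum_{\substack{q\in I,\ d\mid q\\ q\le\sqrt x}}\frac{t_R(q)}q+\sum_{\substack{s\ge1\\ (n-a)/s\in I'}}\frac{t_R(ds)}{ds}\bigg).
\end{align*}
The sum over all $q\in I$ is $\cD_1(I)$, and the sum over $(q,a)=1$ is $\sum_{d\mid a}\mu(d)\cD_d(I)$.

\begin{theorem}\label{thm main}
Let $0\le R\le x^{1/2}$, $0<|a|\le x$ and $d\mid a$. The implied constants below depend only on $\epsilon>0$.

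(i) For every $I$,
\[
\cD_d(I)=\cT_d(I)+O(x^{35/36+\epsilon}).
\]
If $|a|\le x^{25/26}$, the error term is $O(x^{25/26+\epsilon})$.

(ii) If $I$ does not meet $(x^{3/8},x^{5/8})$, the error term is $O(x^{7/8+\epsilon})$.

(iii) Let $d=1$. For all $a$ outside a set of at most $x^{1/4}$ integers, depending only on $x$ and $R$, the error term is $O(x^{7/8+\epsilon})$ for every $I$.

(iv) For every $I$,
\[
\frac1{2x}\sum_{0<|a|\le x}|\cD_1(I)-\cT_1(I)|^2\ll x^{2\Theta+\epsilon}.
\]
\end{theorem}

\begin{remark}
By \eqref{g facts} below, $\cT_d(I)\ll x^{1+\epsilon}/R$ for $R\ge1$, so the main term can be dropped from (i)--(iii) once $R\ge x^{1/8}$. At the other extreme $F_0=0$. Taking $R=0$ and $I=(0,2x]$ in (i) gives the Titchmarsh divisor problem with an explicit power saving, uniformly for $0<|a|\le x$.
\end{remark}

\begin{remark}
One would like the error term $O(x^{\Theta+\epsilon})$ for every $a$ and every $I$. By Theorem \ref{thm threshold}, no smaller exponent is possible. We prove this bound only in mean square. For moduli near $\sqrt x$, we do not reach the exponent $7/8$ for the exceptional residues in (iii).
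\end{remark}

The bulk of the work is in (i), which uses the dispersion method in a form close to that of Topacogullari \cite{T1,T2}. It leads to Fourier coefficients of automorphic forms of index $a(n_1-n_2)$. In \cite{ABL} the factor $a$ is removed by the Kim--Sarnak bound. We apply that bound only to $n_1-n_2$, and treat $a$ with a mean value estimate. The sharp cut-off in $q$ produces a factor $(q_1/q_2)^{i\tau}$. This costs little, because it is homogeneous of degree zero.

For fixed $a$ we can evaluate the main term, including in the range $R<M$ which was set aside in \cite{Fi2}. Define
\[
H_1(y):=\sum_{j\le y}\Big(\frac1j-\frac1y\Big),\qquad \cH(u):=\frac1u\int_0^uH_1(y)\,dy .
\]
The function $\cH$ vanishes for $u\le1$ and is strictly increasing for $u\ge 1$.

\begin{proposition}\label{prop main term}
Fix $a\ne0$, $d\mid a_0$ and $\epsilon>0$. Uniformly for $1\le M,R\le x^{1/2}$,
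\begin{multline*}
\mu(d)\cT_d\big((0,\tfrac xM]\big)=\one_{d=a_0}\frac{\phi(a_0)}{a_0}\frac xR\sum_{f\mid a_0}\frac{\mu(f)}f\Big(\log\frac{a_0x}{f^2R^2}+2\gamma-3-\cH\Big(\frac{a_0M}{fR}\Big)\Big)\\
+O\big(xR^{-26/17+\epsilon}\log x+x^{3/4}\big).
\end{multline*}
\end{proposition}

For $a_0M\le R$ these are the main terms of \cite[Theorem 1.7]{Fi2}. For $a=\pm1$, a fixed ratio $u=M/R$ and $(\log x)^3\le M\le x^{1/9}$, the proposition and Theorem \ref{thm main} (ii) give
\[
\cM(a)\longrightarrow2u\big(\cH(2u)-\cH(u)\big).
\]
The limit is positive for $u>1/2$, so the constant $2$ in the condition $R\ge2M$ is sharp.

\section{The dyadic average}

Throughout, $x$ is large and all parameters are bounded by a fixed power of $x$. We write $A\lc B$ if $A\ll_\epsilon x^\epsilon B$ for every $\epsilon>0$. A quantity is \emph{negligible} if it is $O(x^{-j})$ for every $j$.

Opening the Ramanujan sums gives
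\begin{equation}\label{type I}
F_R(n)=\sum_{m\mid n,\ m\le R}\lambda_m,\qquad \lambda_m:=m\sum_{r\le R,\ m\mid r}\frac{\mu(r)\mu(r/m)}{\phi(r)}\lc1 .
\end{equation}
The function $g$ is multiplicative and $|g(r)|\le\min(1,(r,a)/\phi(r))$. Hence, for $1\le y\le x$,
\begin{equation}\label{g facts}
\sum_{r\mid q}g(r)=\one_{(q,a)=1}\frac q{\phi(q)},\qquad\sum_{r\le y}|g(r)|\lc1,\qquad\sum_{r>y}\frac{|g(r)|}r\lc\frac1y .
\end{equation}
For a finitely supported function $G$ on the positive integers, put
\[
E(G;q):=\sum_nG(n)\Big(D(n)\one_{n\equiv a\bmod q}-\frac{t_R(q)}q\Big),\qquad D:=\Lambda-F_R .
\]
For an interval $J$ we write $E(J;q)$ when $G=\one_{J\cap[1,x]}$. We split $E=E_\Lambda-E_F$. Here $E_\Lambda$ compares $\Lambda(n)\one_{n\equiv a\bmod q}$ with $\one_{(q,a)=1}/\phi(q)$, and $E_F$ compares the periodic function $F_R(n)\one_{n\equiv a\bmod q}$ with its mean value $q^{-1}\sum_{r\mid q,\,r\le R}g(r)$.

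As in \cite{FG,Fi2}, for $q>\sqrt x$ we write $n-a=qs$ and sum over $s$. This gives the identity
\begin{equation}\label{switch}
\cD_d(I)-\cT_d(I)=\sum_{\substack{q\in I,\ d\mid q\\ q\le\sqrt x}}E\big((a,\infty);q\big)+\sum_{s\le2\sqrt x}E(a+sI';ds).
\end{equation}

We will use the explicit formula \cite[Proposition 5.25]{IK}. For $\chi$ primitive and $1\le y\le x$,
\begin{equation}\label{explicit}
\psi(y,\chi)=\delta_\chi y-\sum_{|\Im\varrho|\le x}\frac{y^\varrho-1}\varrho+O\big((\log x)^2\big).
\end{equation}
Here $\varrho$ runs over the non-trivial zeros of $L(s,\chi)$, and $\delta_\chi$ is $1$ for a principal character and $0$ otherwise.

\begin{lemma}\label{lemma BV}
Let $d\mid a$. The sum $\sum_{q\le Q}\max_J|E(J;dq)|$ is $\lc x^{7/8}$ if $Q\ll x^{3/8}$, and is $\lc x^{\max(\Theta,4/5)}$ if $Q\ll x^{1/5}$.
\end{lemma}

\begin{proof}
By \eqref{type I} we have $E_F(J;dq)\lc x^{1/2}$. If $(dq,a)>1$, then $E_\Lambda(J;dq)\lc1$. Both bounds are acceptable. For the remaining terms, we pass to primitive characters and apply \eqref{explicit}. Their sum is
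\[
\lc Q+\max_{F\le Q,\ T\le x,\ 1/2\le\sigma\le\Theta}\frac{x^\sigma N(\sigma,F,T)}{FT},
\]
where $F,T\ge1$, and $N(\sigma,F,T)$ counts the zeros with $\Re\varrho\ge\sigma$ and $|\Im\varrho|\le T$ for primitive characters of conductor at most $F$. By \cite[Theorem 12.2]{Mo},
\[
N(\sigma,F,T)\lc(F^2T)^{3(1-\sigma)/(2-\sigma)}\qquad(1/2\le\sigma\le4/5).
\]
The case $\sigma=4/5$ shows that all $\sigma\ge4/5$ contribute $\lc x^\Theta$. For $\sigma\le4/5$ we obtain $x^\sigma Q^{(4-5\sigma)/(2-\sigma)}$. It remains to note that in this range
\[
\sigma+\frac38\cdot\frac{4-5\sigma}{2-\sigma}=\frac78-\frac{(2\sigma-1)^2}{4(2-\sigma)},\qquad \sigma+\frac15\cdot\frac{4-5\sigma}{2-\sigma}\le\frac45.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm main} (ii) and \ref{thm dyadic}]
If $I$ does not meet $(x^{3/8},x^{5/8})$, only $q,s\le2x^{3/8}$ occur in \eqref{switch}, and Lemma \ref{lemma BV} applies.

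For $I=(x/2M,x/M]$, only the terms $s<2M(1-a/x)\le4M$ occur, and we use the second bound of the lemma. If $R\ge2dM(1-a/x)$, then $t_R(ds)=0$ for these $s$, so $\cT_d(I)=0$. Suppose that $a<0$ and that we only have $R\ge2dM$. Then the terms with $t_R(ds)\neq0$ have $2M<s<4M$ and $|t_R(ds)|\le1$. Each occurs for at most $|a|$ values of $n$, so $\cT_d(I)\ll|a|/d$. We take $d=1$ for the unrestricted sum. For the restricted one we sum over $d\mid a_0$, noting that $R\ge2a_0M$ forces $\cT_d(I)=0$ for $d\ne a_0$.
\end{proof}

\section{The average over residues}

In this section $d=1$. Let $\omega(\beta):=\min(x,1/|\beta|)$ for $|\beta|\le1/2$, so that $\int\omega\lc1$. The Fourier transform of the indicator of an interval of $O(x)$ integers is $O(\omega(\beta))$. Since $q\one_{q\mid k}=\sum_{r\mid q}c_r(k)$, we have
\begin{equation}\label{ramanujan}
qE(J;q)=\sum_{r\mid q}\Sigma_r(J),\qquad\Sigma_r(J):=\sum_{n\in J\cap[1,x]}\big(D(n)c_r(n-a)-\one_{r>R}\,g(r)\big).
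\end{equation}

\begin{proof}[Proof of Theorem \ref{thm main} (iii)]
Insert \eqref{ramanujan} in \eqref{switch}. By M\"obius inversion, $\Sigma_r(J)=\sum_{k\mid r}\mu(r/k)kE(J;k)$. Hence the terms $r\le x^{1/4}$ contribute $\lc x^{7/8}$, by Lemma \ref{lemma BV}. For $r>x^{1/4}$, the terms $g(r)$ contribute $\lc x^{3/4}$, by \eqref{g facts}. Thus $\cD_1(I)-\cT_1(I)\lc x^{7/8}+V(a)$ for all $I$, where
\[
V(a):=\int\omega(\beta)\sum_{x^{1/4}<r\le2\sqrt x}\frac{|f_{r,\beta}(a)|}r\,d\beta,\qquad f_{r,\beta}(a):=\sum_{n\le x}D(n)e(\beta n)c_r(n-a).
\]
By orthogonality and the large sieve,
\[
\sum_{r\le2\sqrt x}\frac1r\sum_{b\bmod r}|f_{r,\beta}(b)|^2=\sum_{r\le2\sqrt x}\ \sum_{\substack{c\bmod r\\(c,r)=1}}\Big|\sum_{n\le x}D(n)e\big((\beta+\tfrac cr)n\big)\Big|^2\lc x^2 .
\]
Let $\mathcal A$ consist of the $A=\lfloor x^{1/4}\rfloor$ residues with the largest values of $V(a)$. By the Cauchy--Schwarz inequality and the divisor bound,
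\[
\sum_{a\in\mathcal A}V(a)\lc x\Big(\sum_{x^{1/4}<r\le2\sqrt x}\frac{\#\{a,a'\in\mathcal A:r\mid a-a'\}}r\Big)^{1/2}\lc x\big(A+A^2x^{-1/4}\big)^{1/2}\ll Ax^{7/8}.
\]
Therefore $V(a)\lc x^{7/8}$ for every $a\notin\mathcal A$.
\end{proof}

For (iv) we need a form of Selberg's estimate for primes in almost all short intervals \cite{Se}. Let $\alpha=c/r$ run over the reduced fractions modulo $1$ with $r\le2\sqrt x$. Put
\[
D_\alpha(n):=\one_{1\le n\le x}\Big(D(n)e(\alpha n)-\one_{r>R}\frac{\mu(r)}{\phi(r)}\Big).
\]

\begin{lemma}\label{lemma variance}
For integers $1\le h\le x$,
\[
\sum_\alpha\frac1{r^2}\sum_{y\in\mathbb Z}\Big|\sum_{y<n\le y+h}D_\alpha(n)\Big|^2\lc hx^{2\Theta}.
\]
\end{lemma}

\begin{proof}
We first treat the part $\Lambda(n)e(\alpha n)-\mu(r)/\phi(r)$. Expand $e(\alpha n)$ in characters modulo $r$, sum over $c$ by orthogonality, and bound the Gauss sums by $\sqrt r$. Errors $\lc 1$ in the inner sum are harmless, since $\Theta\ge1/2$. It then suffices to show, for each primitive $\chi$, that
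\[
\int_{\mathbb R}\Big|\sum_{\substack{y<n\le y+h\\1\le n\le x}}(\Lambda(n)\chi(n)-\delta_\chi)\Big|^2dy\lc hx^{2\Theta}.
\]
By \eqref{explicit} the inner sum is $\lc x^\Theta$, which deals with $y\notin[h,x-h]$. Let $S_T(y)$ be the part of the sum in \eqref{explicit} with $T\le1+|\Im\varrho|<2T$. There are $O(\log x)$ ordinates in any unit interval. Expanding the squares therefore gives, for $h\le Y\le x$,
\[
\int_Y^{3Y}|S_T|^2\lc\frac{Y^{1+2\Theta}}T+Y,\qquad\int_Y^{3Y}|S_T'|^2\lc TY^{2\Theta-1}.
\]
Hence
\[
\int_Y^{2Y}|S_T(y+h)-S_T(y)|^2dy\lc Y^{2\Theta}\min\Big(\frac YT,\frac{h^2T}Y\Big)+Y\ll hx^{2\Theta},
\]
and we sum over dyadic $T$ and $Y$.

The remaining part is
\[
F_R(n)e(\alpha n)-\one_{r\le R}\frac{\mu(r)}{\phi(r)}=\sum_{\alpha'\ne\alpha,\ r'\le R}\frac{\mu(r')}{\phi(r')}e\big((\alpha-\alpha')n\big),
\]
where $r'$ is the denominator of $\alpha'$. By \eqref{type I}, its sum over any interval is $\lc R+\sum_{m\le R,\,r\nmid m}\|\alpha m\|^{-1}\lc\sqrt x$. This deals with the $O(h)$ values of $y$ for which the condition $1\le n\le x$ cuts the interval. Since $R^2\le x$, the large sieve bounds the other terms by
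\[
\lc x\sum_{\alpha\ne\alpha'}\frac{\min(h,\|\alpha-\alpha'\|^{-1})^2}{(rr')^2}\le xh\sum_{\alpha\ne\alpha'}\frac1{(rr')^2\|\alpha-\alpha'\|}\lc xh .
\]
In the last step we used that, for given $r$ and $r'$, each non-zero multiple of $1/[r,r']$ occurs at most $(r,r')$ times as $\alpha-\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (iv)]
Each sum in \eqref{switch} has the form $\sum_{q\le2\sqrt x}E(a+J_q;q)$, with intervals $J_q\subset(0,2x]$ independent of $a$. Write $\widehat D_\alpha(\beta):=\sum_nD_\alpha(n)e(\beta n)$. By \eqref{ramanujan} and Fourier inversion, such a sum equals
\[
\int\omega(\beta)e(-a\beta)\sum_\alpha\kappa_r(\beta)\widehat D_\alpha(\beta)e(-a\alpha)\,d\beta,
\]
where $\kappa_r(\beta)\lc1/r$ does not depend on $a$. By the Cauchy--Schwarz inequality and the large sieve, its mean square over $a$ is $\lc\sum_\alpha r^{-2}\int\omega|\widehat D_\alpha|^2$. Now $\omega(\beta)\ll\sum_hh\one_{|\beta|\le1/(2h)}$, where $h\le x$ runs over the powers of $2$. Gallagher's lemma \cite[Lemma 1]{Ga} gives
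\[
h\int_{|\beta|\le1/(2h)}|\widehat D_\alpha(\beta)|^2d\beta\ll\frac1h\sum_y\Big|\sum_{y<n\le y+h}D_\alpha(n)\Big|^2 ,
\]
and Lemma \ref{lemma variance} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm threshold}]
Let $I=(x/2M,x/M]$. Since $R\ge4M$ we have $\cT_1(I)=0$, and Theorem \ref{thm main} (iv) gives the upper bound.

Conversely, suppose that the mean square of $\cD_1(I)$ is $O(x^{2\vartheta})$. Fix a primitive character $\chi$ of conductor $f\ge1$, and a smooth function $w$ supported in $[1/2,1]$ with $\int w=1$. If $f\nmid q$, then $\chi$ has mean zero on every class modulo $q$. As $q\le x^{1-\eta}$, Poisson summation gives
\[
\sum_{a\equiv n\bmod q}\chi(a)w(-a/x)=\one_{f\mid q}\,\chi(n)\frac xq+O(x^{-10}).
\]
The condition $n>a$ is automatic for $a<0$. Hence
\[
\frac1x\sum_a\chi(a)w(-a/x)\cD_1(I)=\Big(\sum_{q\in I,\ f\mid q}\frac1q\Big)\sum_{n\le x}\chi(n)D(n)+O(1).
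\]
The sum over $q$ tends to $(\log2)/f$. By \eqref{type I}, $\sum_{n\le x}\chi(n)F_R(n)=\delta_\chi x+O(Rx^\epsilon)$. It follows that $\psi(x,\chi)-\delta_\chi x\ll x^\vartheta+x^{\eta'+\epsilon}$, so $L(s,\chi)\ne0$ for $\Re s>\max(\vartheta,\eta')$. Since $\chi$ is arbitrary and $\eta'<1/2\le\Theta$, we conclude that $\vartheta\ge\Theta$.
\end{proof}

\section{Sums of Kloosterman sums}

We call a function \emph{flat} if it is smooth, is supported in a fixed compact subset of $(0,\infty)^k$, and each of its derivatives is bounded independently of all parameters. Set $\theta:=7/64$ and
\[
\cB(T,X,A,B):=\frac{(T+X+A)(T+X+B)}{T^{1/2}+X}.
\]

We first recall the spectral tools of \cite{DI} and \cite[\S4]{Dr}. They are collected in \cite[Theorems 2.3 and 2.6, Lemma 2.7 and the proof of Lemma 2.9]{T1}. Let $(r,s)=1$ and $L=rs$, and let $\chi$ be an even character modulo $q_0\mid r$. We write $\int df$ for the sum over orthonormal bases of holomorphic and Maass cusp forms of level $L$ and character $\chi$, together with the integral over the Eisenstein spectrum. Let $t_f$ be the spectral parameter, or the weight in the holomorphic case, and let $\theta_f:=|\Im t_f|$. Let $\rho_f$ and $\tilde\rho_f$ be the Fourier coefficients at the cusps $\infty$ and $1/s$, normalized so that the Kuznetsov formula reads
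\begin{equation}\label{kuznetsov}
e\Big(\frac{m\bar s}r\Big)\sum_{(c,r)=1}\bar\chi(c)\frac{S(h\bar r,m;sc)}{s\sqrt r\,c}\varphi\Big(\frac{4\pi\sqrt{h|m|}}{s\sqrt r\,c}\Big)=\int\overline{\rho_f(h)}\tilde\rho_f(m)\check\varphi(t_f)\,df .
\end{equation}
Here $h\ge1$, $m\ne0$ and $\varphi\in C_c^\infty(0,\infty)$. Up to bounded constant factors, $\check\varphi(t)$ is the integral of $\varphi(y)\,dy/y$ against one of
\begin{equation}\label{kernels}
\frac{J_{2it}(y)-J_{-2it}(y)}{\sinh\pi t},\qquad K_{2it}(y)\cosh\pi t,\qquad J_{t-1}(y),
\end{equation}
according to the sign of $m$ and the type of $f$. For $T_0,Y,n\ge1$ we have
\begin{align}
\int_{|t_f|\le T_0}\Big|\sum_{K/2<m\le K}\alpha_m\tilde\rho_f(\pm m)\Big|^2df&\lc\Big(T_0^2+\frac{q_0^{1/2}K}L\Big)\sum_m|\alpha_m|^2,\label{large sieve}\\
\int_{|t_f|\le T_0}|\rho_f(n)|^2Y^{4\theta_f}df&\lc T_0^2+\frac{(q_0(n,L)n)^{1/2}Y}L.\label{single}
\end{align}
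We choose bases of eigenfunctions of the Hecke operators of index coprime to $L$; for the Eisenstein spectrum see \cite[\S8]{Y}. The Kim--Sarnak bound \cite{KS} gives $\theta_f\le\theta$. Together with the Hecke relations, it also gives
\begin{equation}\label{hecke}
\rho_f(h_1h_2)\lc h_1^\theta\sum_{n\mid h_2}|\rho_f(n)|\qquad\text{if }(h_1,L)=1.
\end{equation}

\begin{lemma}\label{lemma kloosterman}
Let $h=h_1h_2\ne0$, with $h_1\ge1$ and $(h_1,L)=1$. For $0<|m|\le K$, let $w_m$ be flat and let $P_m$ be an even function on $(\mathbb Z/q_0\mathbb Z)^\times$ with $|P_m|\le1$. Then
\[
\sum_{0<|m|\le K}\ \sum_{(c,r)=1}w_m(c/C)c^{i\tau}P_m(c)S(h\bar r,m;sc)\lc h_1^\theta\,sC\sqrt{q_0rK}\ \cB(T,X,A,B),
\]
where
\[
T=1+|\tau|,\quad X=\frac{\sqrt{K|h|}}{s\sqrt r\,C},\quad A^2=\frac{q_0^{1/2}K}L,\quad B^2=\frac{(q_0(h_2,L)|h_2|)^{1/2}}L\Big(1+\frac1X\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $h>0$. The right hand side increases with $K$, because $X/(T^{1/2}+X)$ and $\sqrt{X^2+X}/(T^{1/2}+X)$ increase with $X$. So we may restrict to $K/2<\pm m\le K$.

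Expand $P_m$ in even characters. By the Cauchy--Schwarz inequality and Parseval's identity, the coefficients satisfy
\[
\sum_\chi\Big(\sum_m|\widehat P_m(\chi)|^2\Big)^{1/2}\le(q_0K)^{1/2}.
\]
Insert a flat factor $w(y/X)$ equal to $1$ on the range of summation, where $y=4\pi\sqrt{h|m|}/(s\sqrt r\,c)$. Then apply Mellin inversion to $(c/C)w_m(c/C)$. This separates $m$ from $c$ and, up to a negligible error, shifts $\tau$ by at most $x^\epsilon$. We are left with $s\sqrt r\,C$ times a linear combination over $m$ of the sums \eqref{kuznetsov}, with $\varphi(y)=w(y/X)y^{-i\tau}$.

The Mellin transforms at $2z$ of the kernels \eqref{kernels} are constant multiples of $4^z$ times
\[
\Gamma(z+it)\Gamma(z-it)\cos\pi z,\qquad\Gamma(z+it)\Gamma(z-it)\cosh\pi t,\qquad\frac{\Gamma(\frac{t-1}2+z)}{\Gamma(\frac{t+1}2-z)}.
\]
Let $z=\beta+iv$. Away from the poles, Stirling's formula bounds the first two by
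\[
\big((1+|v+\Re t|)(1+|v-\Re t|)\big)^{\beta-1/2},
\]
and the third by $(t+|v|)^{2\beta-1}$. The Mellin transform of $\varphi$ at $-2z$ is $\ll_jX^{-2\beta}(1+|2v+\tau|)^{-j}$. Applying Parseval's formula on the lines $\beta=\theta_f+\epsilon$ and $\beta=1/2$, we get
\[
\check\varphi(t_f)\lc\min\big(T^{-1/2}X^{-2\theta_f},X^{-1}\big)\ll\frac{(1+1/X)^{2\theta_f}}{T^{1/2}+X}.
\]
If $|t_f|>T_0:=x^\epsilon(T+X)$, we move the line far to the left. The poles crossed have $|v|=|t_f|$, where the transform of $\varphi$ decays rapidly, so these $f$ are negligible. For the other $f$ we use the Cauchy--Schwarz inequality, \eqref{large sieve}, \eqref{hecke}, and \eqref{single} with $Y=1+1/X$.
\end{proof}

For $f$ smooth and compactly supported, Poisson summation gives
\begin{equation}\label{poisson}
\sum_{uv\equiv b\bmod q}f(u,v)=\frac1{q^2}\sum_{k,l\in\mathbb Z}\widehat f\Big(\frac kq,\frac lq\Big)\sum_{d\mid(k,l,q)}d\,S\Big(b,\frac{kl}{d^2};\frac qd\Big).
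\end{equation}
To evaluate the complete sum, detect the congruence by $q^{-1}\sum_ze(z(b-uv)/q)$ and sort by $d=(z,q)$. The terms with $l=0$ add up to $\sum_u\delta(u)\int f(u,v)\,dv$, where $\delta(u)$ is the density of the solutions $v$. We write $\cR(f;b,q)$ for the sum of the terms with $l\ne0$.

The next lemma is a variant of \cite[Theorem 1.1]{T1} with oscillating weights and large shifts. The treatment of common factors of $n_1$ and $n_2$ is taken from that paper, which builds on \cite{BM}.

\begin{lemma}\label{lemma determinant}
Let $n_1,n_2\ge1$, $(a_1,n_1)=1$ and $h:=n_1a_2-n_2a_1\ne0$. Let $h_1$ be a positive divisor of $h$ coprime to $n_1n_2$. Put $n_0:=(n_1,n_2)$ and $n^*:=(n_1,n_2^\infty)$. For $(c,n_2)=1$ let $b_c:=n_1a_2\bar n_2-a_1$, where $n_2\bar n_2\equiv1\bmod c$. Let
\[
f_c(u,v)=F(u/U,v/V,c/C)u^{i\tau_1}v^{i\tau_2}c^{i\tau_3}
\]
with $F$ flat. If $\tau_2=0$, the support of $F$ may also meet $v\le0$. Then
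\[
\sum_{(c,n_2)=1}\cR(f_c;b_c,n_1c)\lc T_2U+n^*n_0^{-1/4}h_1^\theta P^{1/2}\,\cB(T,X,A,B),
\]
where $T_j=1+|\tau_j|$, $T=1+|\tau_1+\tau_2+\tau_3|$, $P=n_2UV$, and
\[
X^2=\frac{T_1T_2|h|}P,\qquad A^2=\frac{T_1T_2n_1C^2}P,\qquad B^2=\Big(\frac{(h,n_1^2n_2)|h|}{n_0h_1}\Big)^{1/2}\frac{1+1/X}{n_1n_2}.
\]
\end{lemma}

\begin{proof}
We have $b_c\equiv-a_1\bmod n_1$ and $n_2b_c\equiv h\bmod n_1c$. For $k=0$ the Kloosterman sums in \eqref{poisson} are Ramanujan sums, bounded by $(h,c)$. Also $\widehat f_c\ll UV$, and only $|l|\lc T_2n_1c/V$ matter. These terms therefore contribute $\lc\sum_{c\asymp C}T_2U(h,c)/c\lc T_2U$.

For $kl\ne0$, fix $d$ and replace $k,l$ with $dk,dl$. With $q':=n_1c/d$, we must bound
\begin{equation}\label{dual}
\frac1d\sum_{\substack{(c,n_2)=1\\ d\mid n_1c}}\ \sum_{kl\ne0}S(b_c,kl;q')\iint f_c(q'\xi,q'\eta)e(-k\xi-l\eta)\,d\xi\,d\eta .
\end{equation}
By partial integration we may truncate to $|k|\lc T_1n_1C/(dU)$ and $|l|\lc T_2n_1C/(dV)$. Then
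\[
m:=kl\lc K:=\frac{T_1T_2}{UV}\Big(\frac{n_1C}d\Big)^2 .
\]
The integral is $c^{i(\tau_1+\tau_2+\tau_3)}(T_1T_2)^{1/2}K^{-1}$ times a flat function of $c/C$, uniformly in $k$ and $l$. Indeed, its size follows from the second derivative test in $\xi$ and in $\eta$. Once the power of $c$ is removed, applying $c\,\partial/\partial c$ only changes $F$.

Write $d=d_1d_2$ with $d_1=(d,n_1)$, so that $d\mid n_1c$ means $c=d_2c'$. Write $n_1/d_1=q_0s$ with $q_0\mid n_2^\infty$ and $(s,n_2)=1$. Put $g_0:=(q_0,n_2)$ and $r:=q_0^2n_2/g_0$. Then $r$ has the same prime factors as $n_2$. By twisted multiplicativity,
\[
S(b_c,m;q_0sc')=S\big(-a_1,m\,\overline{sc'}^{\,2};q_0\big)\,S\big((h/g_0)\bar r,m;sc'\big).
\]
The first factor is an even function of $c'\bmod q_0$, and is $\lc q_0^{1/2}$ by Weil's bound.

We apply Lemma \ref{lemma kloosterman} with $h/g_0$ and $C/d_2$ in place of $h$ and $C$. We have
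\[
\frac{s\sqrt r\,C}{d_2}=\frac{n_1C}d\sqrt{\frac{n_2}{g_0}},\qquad\frac{q_0^{1/2}}L\le\frac{d_1g_0^{1/2}}{n_1n_2},\qquad\Big(\frac h{g_0},L\Big)\le\frac{(h,n_1^2n_2)}{g_0}.
\]
Up to factors $x^\epsilon$, the parameter $X$ of that lemma is thus the present one, and its $A$ and $B$ are at most $g_0^{1/4}A$ and $d_1^{1/2}(n_0/g_0)^{1/4}B$. Hence \eqref{dual} is
\[
\lc\frac{d_1^{1/2}}d\,q_0g_0^{-1/2}n_0^{1/4}h_1^\theta P^{1/2}\,\cB(T,X,A,B).
\]
Since $q_0\mid n^*$ and $q_0/g_0\mid n^*/n_0$, we have $q_0g_0^{-1/2}\le n^*n_0^{-1/2}$. Finally, $\sum_{d\ll n_1C}d_1^{1/2}/d\lc1$.
\end{proof}

\section{Moduli close to the square root}

In this section $x^{1/40}\le Z\le x^{1/20}$, $|\sigma|,|\tau|\ll Z$ and $1\le Q\ll\sqrt x$. With $w$ flat, put
\[
\nu(q):=w(q/Q)(q/Q)^{i\tau}.
\]
In the next two lemmas we assume that $Q>x^{3/8}$, and we compare $\nu$ with a copy of itself supported on small moduli. Let
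\[
Q_0:=x^{1/5},\qquad\nu_0(q):=\nu(qQ/Q_0),\qquad\nu^*:=\nu-\nu_0,\qquad\Delta(k):=\sum_{q\mid k}\nu^*(q).
\]
Since $\int\nu^*(y)\,dy/y=0$, comparing sums with integrals gives, for every $r\ge1$,
\begin{equation}\label{mean zero}
\sum_{q\equiv0\bmod r}\frac{\nu^*(q)}q\ll\min\Big(\frac1r,\frac Z{Q_0}\Big).
\end{equation}

\begin{lemma}\label{lemma bilinear}
Let $x^{1/20}\le N\ll x^{1/4}$ and $|\alpha_m|,|\beta_n|\le1$. Then
\[
\sum_{m\ll x/N}\ \sum_{\substack{n\asymp N\\(n,a)=1}}\alpha_m\beta_n\Delta(mn-a)\lc xN^{-1/2}+x^{9/10}Z^{1/2}+x^{487/512}Z^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(m):=\sum_n\beta_n\Delta(mn-a)$, with $n$ as in the statement. Let $W\ge0$ be smooth and compactly supported on $\mathbb R$, with $W(mN/x)\ge1$ on the range of summation. The square of our sum is $\ll(x/N)\sum_{m\in\mathbb Z}W(mN/x)|\Psi(m)|^2$.

We first bound the mean value of the periodic function $|\Psi|^2$. The condition $q\mid mn-a$ forces $(q,n)=1$. So the Fourier coefficient of $\Psi$ at a reduced fraction $c/r$ is
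\[
\sum_{(n,r)=1}\beta_n\kappa_r(n)e\Big(-\frac{ac\bar n}r\Big),\qquad\kappa_r(n):=\sum_{r\mid q,\ (q,n)=1}\frac{\nu^*(q)}q\lc\min\Big(\frac1r,\frac Z{Q_0}\Big),
\]
by M\"obius inversion and \eqref{mean zero}. We apply Parseval's identity and extend the sum to all $c\bmod r$, which forces $an_1\equiv an_2\bmod r$. The mean value is therefore
\[
\lc\sum_{r\ll Q}\min\Big(\frac1r,\frac Z{Q_0}\Big)^2\big(rN+(a,r)N^2\big)\lc N+\frac{N^2Z}{Q_0}.
\]
This accounts for the first two terms of the bound.

Let $\cR(n_1,n_2)$ be the error made in replacing $\Delta(mn_1-a)\overline{\Delta(mn_2-a)}$ with its mean value in the weighted sum over $m$. We never have $mn=a$, so $\cR(n,n)\lc x/N$, which is acceptable. Now let $n_1\ne n_2$. The terms involving $\nu_0$ have period $\ll x^{7/10}$ in $m$, while $x/N\gg x^{3/4}$. They are negligible by Poisson summation.

In the other terms, call the two moduli $u$ and $c$, and write $n_1m-a=uv$. The conditions that $m$ be an integer and that $c\mid n_2m-a$ become $(c,n_2)=1$ and $uv\equiv b_c\bmod n_1c$, with $a_1=a_2=a$. We obtain the sum of Lemma \ref{lemma determinant}, with
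\[
f_c(u,v)=\nu(u)\overline{\nu(c)}\,W\Big(\frac{(uv+a)N}{n_1x}\Big),\qquad U=C=Q,\qquad V=\frac xQ,\qquad h=a(n_1-n_2).
\]
Here $\tau_1=-\tau_3=\tau$ and $\tau_2=0$. Thus $T=T_2=1$, $P\asymp xN$ and $X,A\ll Z^{1/2}$.

Write $|n_1-n_2|=jh_1$, with $n_0\mid j\mid n_0^\infty$ and $(h_1,n_1n_2)=1$. Then $(h,n_1^2n_2)\le j$. Since $|h|^{1/2}/X\le P^{1/2}$, we have
\[
\frac B{1+X}\le\frac B{(1+X)^{1/2}}\ll\frac1N\Big(\frac{jxN}{n_0h_1}\Big)^{1/4}.
\]
The right hand side is $\gg1$, because $h_1\ll N\ll x^{1/4}$. It follows that
\[
\cR(n_1,n_2)\lc\frac{n^*j^{1/4}}{n_0^{1/2}h_1^{1/4}}\,Z^{1/2}x^{3/4}N^{\theta-1/4}.
\]
Given $n_0$, there are $\lc1$ choices for $n^*$ and $j$, as both divide $n_0^\infty$. There are then $O(N/n^*)$ choices for $n_1$, and $n_2=n_1\pm jh_1$ with $h_1\ll N/j$. The fraction above therefore sums to
\[
\ll\sum_{n_0,n^*,j}\frac{N^{7/4}}{(n_0j)^{1/2}}\lc N^{7/4}.
\]
So these terms contribute $\lc Z^{1/2}x^{7/4}N^{1/2+\theta}\ll Z^{1/2}x^{487/256}$ to the square of our sum.
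\end{proof}

\begin{lemma}\label{lemma two smooth}
Let $w_1,w_2$ be flat, $(m,a)=1$, $N_1,N_2\ge1$ and $mN_1N_2\ll x$. Then
\[
\sum_{(uv,a)=1}w_1\Big(\frac u{N_1}\Big)w_2\Big(\frac v{N_2}\Big)(uv)^{i\sigma}\Delta(muv-a)\lc\frac{x^{4/5}Z}m+x^{1/2}Z^{3/2}+\frac{x^{3/4}Z^{1/2}}{m^{1/2}}.
\]
\end{lemma}

\begin{proof}
Remove the coprimality condition by M\"obius inversion. This replaces $m,N_1,N_2$ with $m'=mk_1k_2$, $U=N_1/k_1$ and $V=N_2/k_2$, where $k_1,k_2\mid a$. By symmetry we may assume that $1\ll U\le V$.

Sort the moduli $q$ by $k=(q,m')$. This must divide $a$, and hence $k_1k_2$. With $q=kc$, the congruence becomes $uv\equiv(a/k)\overline{m'/k}\bmod c$, where $(c,m'/k)=1$. We apply Lemma \ref{lemma determinant}, for $\nu$ and for $\nu_0$, with
\[
n_1=h_1=1,\qquad a_1=0,\qquad n_2=m'/k,\qquad a_2=h=a/k .
\]
We have $P\ll x$, $U,C\ll\sqrt x$, $T,T_1,T_2\ll Z$ and $(h,n_2)\le n_2/m$. Hence
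\[
P^{1/2}(T+X+A)\ll Zx^{1/2},\qquad\frac{T+X}{T^{1/2}+X}\ll Z^{1/2},\qquad B^2\ll\frac{x^{1/2}}m,
\]
and
\[
\frac{P^{1/2}AB}{1+X}\le(T_1T_2)^{1/2}C\Big(\frac P{T_1T_2}\Big)^{1/4}m^{-1/2}\ll\frac{x^{3/4}Z^{1/2}}{m^{1/2}}.
\]
These bounds give the last two terms.

It remains to treat the terms $l=0$ of \eqref{poisson}. The density of the $v$ with $m'uv\equiv a\bmod q$ is $q^{-1}\sum_{r\mid(q,m'u)}c_r(a)$. By \eqref{mean zero}, its sum against $\nu^*(q)$ is $\lc k_1k_2(u,a)Z/Q_0$. Summing over $u$ and integrating over $v$ gives $\lc N_1N_2Z/Q_0$.
\end{proof}

\begin{proposition}\label{prop smooth}
Let $G(n)=W(n/Y)n^{i\sigma}$, with $W$ flat and $1\le Y\ll x$. For $1\le Q\ll\sqrt x$ and $d\mid a$,
\[
\sum_q\nu(q)E(G;dq)\lc x^{19/20}Z^{3/10}.
\]
\end{proposition}

\begin{proof}
The sum is trivially $\lc Y+Q$, so we may assume that $Y>x^{19/20}$. Then $\sum_nG(n)$ and $\int G$ differ negligibly.

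We begin with $E_F$. Use \eqref{type I} and write $n=a+dqv$. Then $m\mid n$ means $qv\equiv-a/d\bmod m'$, where $m'=m/(m,d)$. So the contribution of $E_F$ is, up to a negligible error,
\[
\sum_{m\le R}\lambda_m\cR(f;-a/d,m'),\qquad f(q,v):=\nu(q)G(a+dqv).
\]
In \eqref{poisson} we have $\widehat f\ll Y/d$, and we may truncate to $|k|\lc m'x^{1/10}/Q$ and $0<|l|\lc m'dQZ/Y$. By Weil's bound the innermost sum is $\lc(m'(l,m')(a,m))^{1/2}$. The total is
\[
\lc\sum_{m\le\sqrt x}(a,m)Z\big(Qm^{-1/2}+x^{1/10}m^{1/2}\big)\lc x^{9/10}.
\]

We turn to $E_\Lambda$. It contributes $\lc Q$ if $d>1$, so let $d=1$. If $Q\le x^{3/8}$, partial summation and Lemma \ref{lemma BV} give the bound $x^{7/8}Z$. (We apply the lemma with $R=0$, and with a constant multiple of $x$ in place of $x$.) If $Q>x^{3/8}$, the same bound allows us to replace $\nu$ with $\nu^*$. By \eqref{g facts} and \eqref{mean zero}, $\sum_{(q,a)=1}\nu^*(q)/\phi(q)\lc Z/Q_0$. The integers $n$ with $(n,a)>1$ contribute $\lc Q$. It therefore suffices to bound
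\[
\sum_{(n,a)=1}\Lambda(n)G(n)\Delta(n-a).
\]

Heath-Brown's identity \cite[Proposition 13.3]{IK} states that, for $n\le z^4$,
\[
\Lambda(n)=\sum_{j=1}^4(-1)^{j-1}\binom4j\big((\mu\one_{[1,z]})^{*j}*1^{*(j-1)}*\log\big)(n).
\]
We take $z\asymp x^{1/4}$, apply a smooth dyadic partition of unity to each variable, and remove $W$ by Mellin inversion. The variables have sizes $N_i\ge1$, with $\prod N_i\asymp Y$. Choose $K\asymp x^{1/4}$ such that $\prod N_i<K^4$ and every variable weighted by $\mu$ has $N_i\le K$. Put $N_0:=x^{1/10}Z^{-3/5}$.

If some subproduct of the $N_i$ lies in $[N_0,K]$, Lemma \ref{lemma bilinear} gives the bound
\[
x^{19/20}Z^{3/10}+x^{9/10}Z^{1/2}+x^{487/512}Z^{1/4}.
\]
Otherwise, since $N_0^2\le K$, the product $P_0$ of those $N_i$ which are at most $K$ is less than $N_0$. There remain one, two or three variables, all with smooth weights. If there is only one, we add a smooth variable supported on the integer $1$. If there are three, the smallest is $\ll(x/P_0)^{1/3}$. In each case we keep the two largest of these variables. The product of all the others is
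\[
m\ll x^{1/3}N_0^{2/3}=(x/Z)^{2/5}.
\]
Summing Lemma \ref{lemma two smooth} over these $m$ gives the bound
\[
x^{4/5}Z+x^{9/10}Z^{11/10}+x^{19/20}Z^{3/10}.
\]
For $x^{1/40}\le Z\le x^{1/20}$, every term we have met is $\ll x^{19/20}Z^{3/10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (i)]
Let $Z$ be $x^{1/26}$ or $x^{1/36}$. Put $H:=x/Z$ and $Z_a:=1+|a|/H$. By \eqref{switch} it suffices to bound the sums
\[
\sum_{q\le y}E\big((a+qQ',\infty);dq\big)\qquad(1\le y\le2\sqrt x,\ Q'\ge0).
\]
Insert a smooth dyadic partition $w(q/Q)$, with $w$ supported in $[1/2,2]$. By Lemma \ref{lemma BV} we may assume that $Q>x^{3/8}$. A bounded change of the weights costs $\lc H$ if, for each $q$, it affects only an interval of $n$ of length $O(H)$. The same is true if it affects only $O(Q/Z)$ moduli.

For $\xi\ge1$, let $\Phi_\xi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[1+1/\xi,\infty)$, with $\Phi_\xi^{(j)}\ll\xi^j$. For $0<u\le x^2$ we have, up to a negligible error,
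\begin{equation}\label{cutoff}
\Phi_\xi(u)=\int_{|\tau|\le x^\epsilon\xi}\varphi_\xi(\tau)u^{i\tau}d\tau,\qquad\int|\varphi_\xi|\lc1.
\end{equation}
This follows by cutting $\Phi_\xi$ off smoothly beyond $x^2$ and applying Mellin inversion.

Replace the conditions $q\le y$ and $n\le x$ with $\Phi_Z(y/q)$ and $\Phi_Z(x/n)$, and insert a dyadic partition $W(n/Y)$. It remains to treat the condition $n-a>qQ'$. Let $K:=QQ'$; we may assume that $K\le4x$. If $K\le H$, we replace the condition with $\Phi_Z(n/a)$ when $a>0$, and we drop it when $a<0$. If $K>H$, we replace it with
\[
\Phi_{K/H}\Big(\frac{n-a}{qQ'}\Big)\Phi_1\Big(\frac{4(n-a)}K\Big),
\]
in which the second factor is $1$ on the support of the first.

In this last case, \eqref{cutoff} applied to the first factor produces $q^{-i\tau}n^{i\tau}(1-a/n)^{i\tau}$, with $|\tau|\lc K/H$. Let $W_1$ be flat and equal to $1$ on the support of $W$, and consider
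\[
\Omega(n):=W_1(n/Y)\,\Phi_1\big(4(n-a)/K\big)(1-a/n)^{i\tau}.
\]
On its support we have $n/(n-a)\ll Z_a$ and $\tau a/(n-a)\lc Z_a$. Hence $(n\,d/dn)^j\Omega\lc Z_a^j$, and the Mellin transform of $\Omega$ is negligible beyond height $x^{O(\epsilon)}Z_a$. That transform has bounded $L^2$ norm, so its $L^1$ norm is $\lc Z_a^{1/2}$.

In all cases we have expressed the weight as an integral, of total mass $\lc Z_a^{1/2}$, of functions $w(q/Q)q^{i\tau}W(n/Y)n^{i\sigma}$ with $|\sigma|,|\tau|\lc Z$. Proposition \ref{prop smooth} now gives
\[
\cD_d(I)-\cT_d(I)\lc\frac xZ+Z_a^{1/2}x^{19/20}Z^{3/10}.
\]
If $|a|\le x^{25/26}$, we take $Z=x^{1/26}$, so that $Z_a\le2$. In general we take $Z=x^{1/36}$ and use $Z_a\le2Z$.
\end{proof}

\section{The main term}

\begin{lemma}\label{lemma squarefree}
For fixed $a\ne0$ and $y\gg_a1$,
\[
\sum_{\substack{n>y\\(n,a)=1}}\frac{\mu^2(n)}{n\phi(n)}=\frac{\phi(a_0)}{a_0y}+O_{a,\epsilon}(y^{-26/17+\epsilon}).
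\]
\end{lemma}

\begin{proof}
Theorem \ref{thm QRH} implies that $\sum_{k\le u}\mu(k)\ll u^{7/8+\epsilon}$. Split $\sum_{n\le y}\mu^2(n)=\sum_{k^2l\le y}\mu(k)$ at $k=K$, and use this bound for $k>K$. This gives $y/\zeta(2)+O(K+y^{1+\epsilon}K^{-9/8})$, and we take $K=y^{8/17}$.

The function $\one_{(n,a)=1}\mu^2(n)n/\phi(n)$ has mean value $\phi(a_0)/a_0$. It is the convolution of $\mu^2$ with a function whose Dirichlet series converges absolutely for $\Re s>0$. Its partial sums therefore also have the error term $O(y^{8/17+\epsilon})$, and partial summation finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop main term}]
The number of $n\le x$ with $s\sqrt x<n-a\le sx/M$ is
\[
x\big((1-s/\sqrt x)_+-(1-s/M)_+\big)+O_a(1).
\]
Moreover, $r\mid ds$ if and only if $r_d:=r/(r,d)$ divides $s$. With $H_0(y):=\sum_{j\le y}1/j$, we obtain
\[
\cT_d\big((0,\tfrac xM]\big)=\frac xd\sum_{r>R}\frac{g(r)}{r_d}\Big(H_0\Big(\frac{\sqrt x}{dr_d}\Big)+H_1\Big(\frac{\sqrt x}{r_d}\Big)-H_1\Big(\frac M{r_d}\Big)\Big)+O(x^\epsilon).
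\]
For all $y>0$ we have $H_j(y)=\log y+\gamma-j+O(y^{-1/2})$. So we may replace the first two terms with $\log(x/(dr_d^2))+2\gamma-1$, at a total cost of $O_a(x^{3/4})$.

Write $r=kn$ with $k\mid a_0$ and $(n,a)=1$. Then $g(r)=\mu(k)\mu^2(n)/\phi(n)$ and $r_d=r/(k,d)$. Since $0\le H_1'(y)\le1/y$, Lemma \ref{lemma squarefree} and partial summation give, with the stated error term,
\[
x\frac{\phi(a_0)}{a_0}\sum_{k\mid a_0}\mu(k)\frac{(k,d)}d\int_R^\infty\Big(\log\frac{x(k,d)^2}{dy^2}+2\gamma-1-H_1\Big(\frac{(k,d)M}y\Big)\Big)\frac{\mathrm dy}{y^2}.
\]
The integral equals
\[
\frac1R\Big(\log\frac{x(k,d)^2}{dR^2}+2\gamma-3-\cH\Big(\frac{(k,d)M}R\Big)\Big).
\]
Apart from the factor $\mu(k)$, the summand depends only on $(k,d)$. The sum over $k$ therefore vanishes unless $d=a_0$. In that case the substitution $k=a_0/f$ gives the result.
\end{proof}

\end{document}
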